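\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Optimal deviation bounds]{Optimal deviation bounds\\ for extensions of irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koropecki, Passeggi and Sambarino proved that a torus homeomorphism homotopic to the identity and semiconjugate to an irrational circle rotation has a single rotation vector. Equivalently, its orbits deviate from those of a translation by $o(n)$. For Diophantine angles we show that the deviation is $O(n/\log n)$ if the map is Lipschitz and $o(n/\log n)$ if it is a $C^\infty$ diffeomorphism. For every Diophantine angle, $C^\infty$ examples show that no smaller rate works. The upper bounds follow from an effective form of the rational case of the Franks--Misiurewicz conjecture, which needs neither regularity nor a semiconjugacy.
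\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's theory says two things about the displacement of orbits under a circle homeomorphism: there is a single average speed, and every orbit follows it up to a bounded error. On the two-torus each statement becomes a problem. Given a lift $F\colon\R^2\to\R^2$ of a homeomorphism $f$ of $\T^2$ homotopic to the identity, the possible average speeds form the rotation set
\[
\rho(F)=\Big\{\lim_{i\to\infty}\frac{F^{n_i}(z_i)-z_i}{n_i}: z_i\in\R^2,\ n_i\to\infty\Big\},
\]
which is compact and convex \cite{MZ}. One would like to know when it is a single point, and how fast the averages then converge.

The first problem is tied to a conjecture of Franks and Misiurewicz \cite{FM}. Its rational case asserts that a nontrivial rotation segment of rational slope contains a rational point. Up to a linear change of coordinates, this says that if $\rho(F)$ lies in a horizontal line of irrational height, then it is a singleton. Herman \cite{H} had proved this for skew products over irrational rotations. Following work of J\"ager and Passeggi \cite{JP}, Koropecki, Passeggi and Sambarino \cite{KPS} proved it for all maps semiconjugate to an irrational rotation. Together with \cite{Ko}, this settled the minimal case. Passeggi and Sambarino \cite{PS} replaced the semiconjugacy by bounded vertical deviations. Recently Liu \cite{L} proved the rational case in full, and another proof appears in \cite{U}.

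These theorems give an error $o(n)$ after $n$ iterates, with no rate. In this article we address the second problem.

\subsection{Statements, context and scope}

As in \cite{KPS}, an \emph{extension of an irrational rotation} is a homeomorphism $f$ of $\T^2$, homotopic to the identity, such that $h\circ f=h+\alpha_0$ for a continuous map $h\colon\T^2\to\R/\Z$ and an irrational angle $\alpha_0$. Such a map can be far from a skew product: all fibers of $h$ may be pseudo-circles, even for smooth $f$ \cite{BCJ}. When $\rho(F)=\{\rho\}$ we write
\[
\dev_f(n)=\max_{z\in\R^2}|F^n(z)-z-n\rho|.
\]
Let $\|\cdot\|$ denote the distance to $\Z$. A number $\alpha$ is \emph{Diophantine} if there are $c>0$ and $\gamma\ge1$ with $\|j\alpha\|\ge cj^{-\gamma}$ for all $j\ge1$.

\begin{thmI}
Let $f$ be an extension of a rotation of Diophantine angle. Then
\[
\dev_f(n)=\begin{cases}
O(n/\log\log n)&\text{if $f$ is H\"older,}\\
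O(n/\log n)&\text{if $f$ is Lipschitz,}\\
o(n/\log n)&\text{if $f$ is a $C^\infty$ diffeomorphism.}
\end{cases}
\]
For an arbitrary irrational angle, the same estimates hold along a sequence of times tending to infinity.
\end{thmI}

Nothing beyond continuity is required of the semiconjugacy. The last two rates are optimal for each Diophantine angle.

\begin{thmII}
Let $\alpha$ be Diophantine and let $u_n=o(n/\log n)$ be a positive sequence. There is a $C^\infty$ diffeomorphism $f(x,y)=(g_y(x),y+\alpha)$, homotopic to the identity, such that $\limsup_n \dev_f(n)/u_n=\infty$.
\end{thmII}

Theorem I comes from an inequality for general homeomorphisms. Suppose only that $\rho(F)\subset\R\times\{\alpha\}$ with $\alpha$ irrational, so that
\[
e(n)=\max_z|\pr_2(F^n(z)-z)-n\alpha|
\]
is $o(n)$. Put $\phi_n(z)=\pr_1(F^n(z)-z)$ and $\osc\phi_n=\max\phi_n-\min\phi_n$. We use three quantities.
\begin{itemize}
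\item $K=\max\{1,\max|\phi_1|\}$.
\item $N(\eta)$ is the least integer $N\ge1/\eta$ such that $e(n)\le\eta n$ for all $n\ge N$.
\item An \emph{$m$-cell} is a bounded connected open set $U\subset\R^2$ such that $\pr_1(U)$ and $\pr_1(F^m(U))$ have diameter at most $1/2$. We let $\cN(m)$ be the least number of $m$-cells whose integer translates cover $\R^2$. It is finite by compactness.
\end{itemize}

\begin{thmIII}
There is an absolute constant $C$ with the following property. Suppose that $\rho(F)\subset\R\times\{\alpha\}$ with $\alpha$ irrational. Let $q$ be the denominator of a continued fraction convergent of $\alpha$, and set
\[
\eta_0=\frac1{200q^2},\qquad \eta_1=\frac1{q^2N(\eta_0)}.
\]
Then for all $1\le m\le q$ and $n\ge1$,
\begin{equation}\label{eq:main}
\osc\phi_n\le C\Big(\frac nm+K\cN(m)\frac nq+KN(\eta_1)\Big).
\end{equation}
\end{thmIII}

Dividing by $n$ and letting $n$, $q$ and $m$ tend to infinity in this order, one recovers the theorems of \cite{KPS,PS,L}; none of them is used in the proof. For a Lipschitz map with $e(n)$ bounded, \eqref{eq:main} gives an inequality of Denjoy--Koksma type,
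\[
\osc\phi_n\le C_f\,(n/\log q+q^4)\qquad(q\ge2).
\]
It also shows that the semiconjugacy can be replaced by a much weaker hypothesis.

\begin{corollary*}
If $\alpha$ is Diophantine and $e(n)=O(n^\kappa)$ for some $\kappa<1$, then the three estimates of Theorem I hold. For arbitrary irrational $\alpha$, they hold along a sequence of times.
\end{corollary*}

Some arithmetic condition is needed for a rate valid at all times: Birkhoff averages of analytic functions converge arbitrarily slowly over suitable Liouville rotations. We do not determine the best rate for each Liouville angle, and we do not claim that the H\"older estimate is optimal.

\subsection{Comments on the proofs}

The argument of \cite{KPS} shows that two points moving at different speeds in a thin annulus force the annulus to become distorted. The contradiction comes from the continuity of the semiconjugacy, on which we have no quantitative control. In Section \ref{sec:lines} we construct annuli with controlled distortion instead. They are only approximately permuted by $f$, so orbits may leave them.

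To deal with this, we puncture the torus along $2q$ iterates of one point and follow a second point in the universal cover. The lifted annuli are the vertices of a tree. A version of the dragging lemma of \cite{KPS} bounds the relative displacement between two visits to the same vertex (Section \ref{sec:drag}). The idea of recording the relative motion of two orbits in a tree, using iterates as additional punctures and checking that the record is independent of the coordinates, is taken from Liu \cite{L}. The new step, which replaces ergodicity and compactness, is to use two families of annuli at once (Section \ref{sec:proof}). A coarse family makes each change of vertex cheap, and a fine family shows that few changes are needed.

The examples of Section \ref{sec:ex} are projective Schr\"odinger cocycles. In that setting the logarithm is related to the log-H\"older continuity of the density of states \cite{CS}. The use of flat critical points is inspired by Wang and You \cite{WY}, who build on \cite{Yg}. Correcting the potential to obtain prescribed spectral data is in the spirit of \cite{Cr,Po}.

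\section{Preliminaries}

Let $T(z)=z+(1,0)$ and $\A=\R^2/\langle T\rangle$. For $t\in\Z$, the \emph{$t$-width} of a set $X\subset\R^2$ is $\diam\pr_1(F^t(X))$. It changes by at most $2K$ when $t$ changes by one.

We call the denominators of the convergents of $\alpha$ simply \emph{denominators}. The following facts about a denominator $q$ are classical. One has $\|q\alpha\|<1/q$. Any $q$ consecutive multiples of $\alpha$ are more than $1/(2q)$ apart in $\R/\Z$. They meet every closed interval of length $2/q$, and at least $q\ell-2$ of them lie in any interval of length $\ell$. If $\alpha$ is Diophantine, the next denominator is $O(q^\gamma)$.

\subsection{Lines and crosscuts}

From now on, a \emph{horizontal line} is the preimage in $\R^2$ of an essential simple loop of $\A$, oriented so that $T$ moves its points forward. A \emph{fundamental arc} is a subarc from a point $z$ to $T(z)$. We will use Ker\'ekj\'art\'o's theorem \cite{Ke}: each component of the intersection of finitely many bounded Jordan domains in the plane is a Jordan domain.

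Let $\Sigma$ be the universal cover of an open annulus, with deck generator again denoted by $T$. A \emph{crosscut} is a lift $\sigma\subset\Sigma$ of a properly embedded line joining the two ends of the annulus. Define $\iota_\sigma(w)=i$ if $w$ lies on $T^i\sigma$ or strictly between $T^i\sigma$ and $T^{i+1}\sigma$. Thus $\iota_\sigma\circ T=\iota_\sigma+1$, and every path from $w$ to $T(w)$ meets $T^{\iota_\sigma(w)+1}\sigma$.

\begin{lemma}\label{lem:index}
If a crosscut $\sigma$ meets at most $d$ translates of a crosscut $\sigma'$, then $\osc(\iota_{\sigma'}-\iota_\sigma)\le d+1$.
\end{lemma}

\begin{proof}
On $\sigma$, the function $\iota_{\sigma'}$ takes values in some interval $[c,c+d]$. The set $\{\iota_{\sigma'}<c\}$ is connected, misses $\sigma$, and is mapped into itself by $T^{-1}$. Hence it lies in $\{\iota_\sigma<0\}$. Likewise $\{\iota_{\sigma'}>c+d+1\}$ misses $T\sigma$ and lies in $\{\iota_\sigma\ge1\}$. So $c\le\iota_{\sigma'}\le c+d+1$ on $\{\iota_\sigma=0\}$. Since $\iota_{\sigma'}-\iota_\sigma$ is $T$-invariant, the claim follows.
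\end{proof}

\section{Almost invariant families of lines}\label{sec:lines}

Until the end of the proof of Theorem III, we fix $F,\alpha,q,m,n$ as in its statement. Since $\osc\phi_n\le2Kn$, we may assume that $q>38\cN(m)$. Note that $\eta_1\le\eta_0$ and that $N(\eta)$ is nonincreasing in $\eta$.

\begin{lemma}\label{lem:height}
There are functions $Y_\eta\colon\R^2\to\R$, depending continuously on $\eta>0$ for the uniform distance, such that:
\begin{itemize}
\item[(1)] $Y_\eta(z+(i,l))=Y_\eta(z)+l$ for $(i,l)\in\Z^2$;
\item[(2)] $|Y_\eta\circ F-Y_\eta-\alpha|\le\eta$;
\item[(3)] for every $s$, the set $\{Y_\eta<s\}$ is the region below a horizontal line, on which $Y_\eta=s$;
\item[(4)] every fundamental arc of this line has $0$-width at most $5KN(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N=N(\eta)$ and
\[
G_\eta(z)=\max_{j\in\Z}\big(\pr_2(F^j(z))-j\alpha-\eta|j|\big).
\]
The terms with $|j|\ge N$ do not exceed the term $j=0$, so we may restrict the maximum to $|j|\le N$. Thus $G_\eta$ is continuous, depends continuously on $\eta$, and satisfies (1) and (2).

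Let $D_s$ be the component of $\{G_\eta<s\}$ containing a lower half-plane, and put $Y_\eta(z)=\inf\{s:z\in D_s\}$. Equivalently, $Y_\eta(z)$ is the infimum of $\max G_\eta$ over paths from $z$ along which $\pr_2\to-\infty$. This description gives (1), (2) and continuity in $\eta$. Moreover $\{Y_\eta<s\}=D_s$, and $\overline{D_s}\subset D_{s'}$ for $s<s'$.

The set $\{G_\eta<s\}$ is the intersection of the regions below finitely many lines $L_j$, $|j|\le N$, where $L_j$ is the preimage under $F^j$ of a straight horizontal line. Adding the lower end to $\A$ and applying Ker\'ekj\'art\'o's theorem gives (3).

Let $a$ precede $b$ on $\partial D_s$, and choose $i,j$ with $a\in L_i$ and $b\in L_j$. The forward half of $L_i$ from $a$ and the backward half of $L_j$ from $b$ both lie on or above $\partial D_s$. They have bounded height and go to the right and to the left, respectively, so they meet. Along each $L_j$, the first coordinate never decreases by more than $2KN$. Hence $\pr_1(a)\le\pr_1(b)+4KN$. If $a$ and $b$ lie in one fundamental arc, the same inequality for $b$ and $T(a)$ gives $\pr_1(b)\le\pr_1(a)+1+4KN$. This proves (4).
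\end{proof}

\subsection{Marked points}

Fix $x\in\R^2$. Since $\alpha$ is irrational, $f$ has no periodic points, so we can define a \emph{level} by
\[
\lambda\big(F^j(x)+(i,l)\big)=j\alpha+l\qquad(i,j,l\in\Z).
\]
The \emph{marked points} are the points of
\[
P=\{F^j(x):0\le j<2q\}+\Z^2.
\]
Put $\delta=1/(100q)$ and $r=\lfloor q/4\rfloor$. An interval of length $1/q$ contains at most four elements of $\lambda(P)$, so it contains a point at distance at least $10\delta$ from $\lambda(P)$. Choose such points $s_k\in[k/r,k/r+1/q]$, $k\in\Z$, with $s_{k+r}=s_k+1$. Then
\begin{equation}\label{eq:gaps}
3/q\le s_{k+1}-s_k\le9/q.
\end{equation}

For $0<\eta\le\eta_0$ and $t\in\Z$, let
\[
Z_{\eta,t}=Y_\eta\circ F^t-Y_\eta(F^t(x)).
\]
By Lemma \ref{lem:height},
\begin{equation}\label{eq:Z}
|Z_{\eta,t}-\lambda|\le2q\eta\le\delta\ \text{ on }P,\qquad |Z_{\eta,t}-Z_{\eta,t'}|\le2\eta|t-t'|\ \text{ on }\R^2.
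\end{equation}
We consider two \emph{systems} of horizontal lines, indexed by $k\in\Z$:
\[
\mathcal S(\eta,t)=\big(\partial\{Z_{\eta,t}<s_k\}\big)_k,\qquad \mathcal S^+(\eta,t)=\big(\partial\{Z_{\eta,t}<s_k+4\delta\}\big)_k.
\]
Their fundamental arcs have $t$-width at most $5KN(\eta)$. The lines avoid $P$, and a marked point is below the $k$th line exactly when its level is less than $s_k$. Each system projects to $r$ disjoint loops in the punctured torus $S=(\R^2\setminus P)/\Z^2$. By \eqref{eq:gaps}, there are punctures between any two consecutive loops.

\begin{lemma}\label{lem:iso}
If $|Z_{\eta,t}-Z_{\eta',t'}|\le3\delta$, then the corresponding loops of $\mathcal S(\eta,t)$ and $\mathcal S^+(\eta',t')$ bound $r$ disjoint closed annuli without punctures. Any two systems are related by an isotopy of $\T^2$ fixing the punctures.
\end{lemma}

\begin{proof}
On the $k$th line of $\mathcal S^+(\eta',t')$ we have $s_k+\delta\le Z_{\eta,t}\le s_k+7\delta$. So this line lies strictly between the lines $k$ and $k+1$ of $\mathcal S(\eta,t)$. The two $k$th lines have the same marked points below them, which proves the first claim. The second follows by changing $t$ one unit at a time, using \eqref{eq:Z}, and by changing $\eta$ in small steps.
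\end{proof}

\subsection{Thin times}

Fix $\cN(m)$ $m$-cells whose integer translates cover the plane. A time $t\in\Z$ is \emph{thin for $k$} if there are $a,b\in P$ with $\lambda(a)<s_k$ and $\lambda(b)>s_{k+1}$ such that $F^t(a)$ and $F^t(b)$ lie in the same translate of one of these cells.

\begin{lemma}\label{lem:thin}
For each $k$, among any $q$ consecutive times at most $38\cN(m)$ are not thin for $k$.
\end{lemma}

\begin{proof}
Consider the times $t_0-q<t\le t_0$ and the set
\[
X=\{F^j(x):t_0\le j<t_0+q\}+\Z^2.
\]
For all these times $F^{-t}(X)\subset P$, and $\lambda\circ F^{-t}=\lambda-t\alpha$. For each chosen cell $U$ meeting $X$, record the minimum and the maximum of $\lambda$ on the finite set $U\cap X$. This gives at most $2\cN(m)$ numbers.

By \eqref{eq:gaps}, the interval $I_t=[s_k,s_{k+1}]+t\alpha$ contains the level of some $w\in X$. Suppose that $I_t$ contains no recorded number modulo one. Then a translate of a cell containing $w$ contains points of $X$ with levels on both sides of $I_t$, so $t$ is thin. Finally, $I_t$ has length at most $9/q$, so each recorded number lies in $I_t$ modulo one for at most $19$ of our times.
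\end{proof}

\section{Topological lemmas in annular covers}\label{sec:drag}

Fix a second point $y$ such that, for $t=0$ and $t=n$, the vertical line through $F^t(y)$ misses $F^t(P)$. Such points are dense, so it suffices to bound
\[
\phi_n(y)-\phi_n(x)=\Delta(n)-\Delta(0),\qquad\text{where }\Delta(t)=\pr_1(F^t(y)-F^t(x)).
\]
Put $W_0=5KN(\eta_0)$ and $W_1=5KN(\eta_1)$, so that $Kq\le W_0\le W_1$.

\subsection{The dual tree}

Let $\tilde S\to\R^2\setminus P\to S$ be the universal cover, and fix a lift $\tilde y$ of $y$. The lifts of the lines of a system cut $\tilde S$ into regions. These are the vertices of a tree whose edges are the lifted lines.

Lifting the isotopies of Lemma \ref{lem:iso} identifies the trees of all systems with a single tree $\cT$. The identification does not depend on the isotopy. Indeed, it commutes with the deck group of $\tilde S\to S$, and a vertex is determined by its stabilizer, because vertex stabilizers are nonabelian and edge stabilizers are cyclic. A vertex has \emph{height} $k$ if its region covers the punctured strip between the lines $k$ and $k+1$. Adjacent vertices have heights differing by one.

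Let $v(\eta,t)$ and $v^+(\eta,t)$ be the vertices whose regions for $\mathcal S(\eta,t)$ and $\mathcal S^+(\eta,t)$ contain $\tilde y$. Points on a line are assigned to the higher region. Lemma \ref{lem:iso} gives
\begin{equation}\label{eq:adj}
|Z_{\eta,t}-Z_{\eta',t'}|\le3\delta\quad\Longrightarrow\quad d_{\cT}\big(v(\eta,t),v^+(\eta',t')\big)\le1.
\end{equation}

Let $v$ have height $k$ and stabilizer $\Pi_v$. The surface $\tilde S/\Pi_v$ consists of a copy of the closed punctured annulus between the loops $k$ and $k+1$, with a half-open annulus attached along each boundary circle. Filling the punctures of the central piece gives an open annulus $A_v$, independent of the system. Let $\Sigma_v$ be its universal cover. The natural map $A_v\to\A$ lifts to a map
\[
\pi_v\colon\Sigma_v\to\R^2
\]
commuting with $T$, through which $\tilde S\to\R^2\setminus P$ factors. For every system, $\pi_v$ maps a closed strip of $\Sigma_v$, called its \emph{core}, homeomorphically onto the closed strip between the lines $k$ and $k+1$. Widths of subsets of $\Sigma_v$ are measured after applying $\pi_v$.

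Let $y_v\in\Sigma_v$ be the image of $\tilde y$. We say that $v$ is \emph{$D$-accessible at time $t$} if there is a path in $\Sigma_v$ from $y_v$ to $T(y_v)$ of $t$-width at most $D$.

\begin{lemma}\label{lem:acc}
\begin{itemize}
\item[(1)] A point of $\Sigma_v$ in the core of $\mathcal S(\eta,t)$ or $\mathcal S^+(\eta,t)$ is joined to its image under $T$ by a path of $t$-width at most $5KN(\eta)$. In particular, $v(\eta_0,t)$ and $v^+(\eta_0,t)$ are $W_0$-accessible at time $t$.
\item[(2)] For $t\in\{0,n\}$, every vertex on the geodesic from $v(\eta_0,t)$ to $v(\eta_1,t)$ is $W_1$-accessible at time $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), go to the boundary of the core along the preimage under $F^t$ of a vertical segment. Follow a fundamental arc, and return along the translate of the first path.

For (2), by (1) we may assume that the geodesic is nontrivial. Let $v$ be an endpoint of one of its edges. Let $L,L'\subset\tilde S$ be the lines representing this edge for the two systems. A lifted isotopy takes $L$ to $L'$ and matches their sides. Unless $\tilde y$ lies on one of them, it lies on non-corresponding sides of $L$ and $L'$.

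Take the upward vertical ray from $F^t(y)$, pull it back by $F^t$, and lift it to a ray $\nu$ starting at $\tilde y$. The isotopy has bounded displacement in $\R^2$, so the moving line never meets points sufficiently far along $\nu$. Those points lie on corresponding sides of $L$ and $L'$. Hence $\nu$ meets $L\cup L'$.

Let $g\in\Pi_v$ be the generator of the common stabilizer of $L$ and $L'$ which covers $T$. Follow $\nu$ to a point $w\in L\cup L'$, follow that line from $w$ to $g(w)$, and return along $g(\nu)$. The projection of this path to $\Sigma_v$ has $t$-width at most $W_1$.
\end{proof}

\subsection{Displacement between two visits}

Write
\[
\omega=\frac1m+\frac{K\cN(m)}q.
\]
Until the end of the proof of Theorem III, all implied constants are absolute.

\begin{lemma}[Dragging lemma]\label{lem:drag}
If $v$ is $D$-accessible at times $t\le t'$, then
\[
|\Delta(t')-\Delta(t)|=O\big(\omega(t'-t)+D+W_0\big).
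\]
\end{lemma}

\begin{proof}
Let $k$ be the height of $v$. We first show that for each time $\tau$ which is thin for $k$, there is a crosscut of $\Sigma_v$ whose $\tau$-width and $(\tau+m)$-width are at most $1/2$.

Take $a,b$ as in the definition of a thin time. Join $F^\tau(a)$ to $F^\tau(b)$ by a simple arc inside the cell, otherwise avoiding $F^\tau(P)$. Let $\beta$ be the preimage of its interior under $F^\tau$, and lift $\beta$ to $\tilde S$. For a fixed system, the two ends of the lift eventually stay in regions of heights less than $k$ and greater than $k$, respectively. On the geodesic of $\cT$ between these regions, the first vertex of height $k+1$ is preceded by vertices of heights $k-1$ and $k$, in this order. Changing the lift, we may assume that the middle one is $v$.

The two ends of the projection to $A_v$ now lie in different attached half-open annuli. They leave every compact set, since they cover paths tending to punctures of $S$. The projection is injective, because $\beta$ has $\tau$-width less than one and so embeds in $\A$. Lifting it to $\Sigma_v$ gives the required crosscut.

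Let $\tau_0$ be the last thin time not exceeding $t$. Let $\tau_{i+1}$ be the first thin time which is at least $\tau_i+m$, and stop at the first $\tau_M\ge t'$. Put $b_i=\tau_{i+1}-\tau_i-m$, the number of non-thin times skipped. Since $q>38\cN(m)$ and $m\le q$, Lemma \ref{lem:thin} gives $\tau_0>t-q$, $\tau_M<t'+2q$, and
\begin{equation}\label{eq:count}
M\le\frac{t'-t+3q}m,\qquad \sum_{i<M}b_i\le38\cN(m)\frac{t'-t+4q}q.
\end{equation}

Let $\sigma_i$ be the crosscut associated with $\tau_i$. Fix a lift $x_v\in\Sigma_v$ of a filled puncture, and set
\[
J_i=\iota_{\sigma_i}(y_v)-\iota_{\sigma_i}(x_v).
\]
The $\tau_{i+1}$-widths of $\sigma_i$ and $\sigma_{i+1}$ are at most $1/2+2Kb_i$ and $1/2$. Hence $\sigma_i$ meets at most $2+2Kb_i$ translates of $\sigma_{i+1}$. By Lemma \ref{lem:index}, $|J_{i+1}-J_i|\le3+2Kb_i$, and \eqref{eq:count} yields
\begin{equation}\label{eq:J}
|J_M-J_0|=O\big(\omega(t'-t)+Kq\big).
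\end{equation}

It remains to compare $J_0$ and $J_M$ with $\Delta$. Let $i\in\{0,M\}$. The point $y_v$ is joined to $T(y_v)$ by a path of $\tau_i$-width at most $D+4Kq$. The point $x_v$ lies in every core, so it is joined to $T(x_v)$ by a path of $\tau_i$-width at most $W_0$. These two paths meet translates of $\sigma_i$ which differ by $T^{J_i}$. Therefore
\[
\pr_1\big(F^{\tau_i}(y)-F^{\tau_i}(\pi_v(x_v))\big)=J_i+O(D+W_0).
\]
Now $\pi_v(x_v)=F^j(x)+(c,l)$ for fixed integers $c,l$ and $0\le j<2q$. Since $|\phi_j|\le2Kq$, we get $\Delta(\tau_i)=J_i+c+O(D+W_0)$. Finally, $\Delta$ changes by at most $2K$ per step, so replacing $\tau_0,\tau_M$ by $t,t'$ costs $O(Kq)$. The lemma follows from \eqref{eq:J}.
\end{proof}

\section{Proof of the upper bounds}\label{sec:proof}

\subsection{Proof of Theorem III}

By \eqref{eq:Z} and \eqref{eq:adj}, consecutive terms of the sequence
\[
v(\eta_0,0),\ v^+(\eta_0,1),\ v(\eta_0,1),\ \dots,\ v^+(\eta_0,n),\ v(\eta_0,n)
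\]
are equal or adjacent. Let $w_0,\dots,w_d$ be the geodesic between its endpoints. Since $\cT$ is a tree, the sequence visits each $w_i$, and the first visit to $w_{i+1}$ immediately follows a visit to $w_i$. Let $t_i$ be the time parameter of the first visit to $w_i$, so $0=t_0\le\dots\le t_d\le n$. By Lemma \ref{lem:acc}(1), $w_i$ is $W_0$-accessible at time $t_i$. If $i<d$, it is also $(W_0+2K)$-accessible at time $t_{i+1}$.

Next consider $u=v(\eta_1,0)$ and $u'=v(\eta_1,n)$. Apply \eqref{eq:Z} and \eqref{eq:adj} with time steps of length at most $\lfloor\delta/\eta_1\rfloor$. Each step moves the vertex by at most two, so
\[
d_{\cT}(u,u')\le2+400q\eta_1n.
\]
Let $w_a$ and $w_b$ be the nearest points to $u$ and $u'$ on the geodesic $[w_0,w_d]$. If $b<a$, replace $b$ by $a$. In either case
\[
w_a\in[w_0,u],\qquad w_b\in[u',w_d],\qquad 0\le b-a\le d_{\cT}(u,u').
\]
By Lemma \ref{lem:acc}(2), $w_a$ is $W_1$-accessible at time $0$ and $w_b$ is $W_1$-accessible at time $n$.

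Apply Lemma \ref{lem:drag} to $w_a$ on $[0,t_a]$, to $w_i$ on $[t_i,t_{i+1}]$ for $a\le i<b$, and to $w_b$ on $[t_b,n]$. Adding the estimates,
\[
|\Delta(n)-\Delta(0)|=O\big(\omega n+W_1+q\eta_1nW_0\big).
\]
By the choice of $\eta_1$, we have $q\eta_1W_0=5K/q\le5\omega$. This proves \eqref{eq:main}.\qed

\subsection{Proof of the Corollary and of Theorem I}

By Theorem III, $\rho(F)$ is a point $(\beta,\alpha)$. The integral of $\phi_n$ against an invariant probability is $n\beta$, so
\[
\dev_f(n)\le\osc\phi_n+e(n).
\]
If $e(n)=O(n^\kappa)$ with $0\le\kappa<1$, then $N(\eta)=O(\eta^{-1/(1-\kappa)})$. Hence $N(\eta_1)=O(q^A)$ for some integer $A$; when $\kappa=0$ we can take $A=4$. We now estimate $\cN(m)$.

If $F$ is Lipschitz, discs of radius $e^{-Cm}$ are $m$-cells for a suitable $C$. So $\log\cN(m)=O(m)$. If $f$ is H\"older with exponent $\vartheta<1$, discs of radius $\exp(-C\vartheta^{-m})$ are $m$-cells. So $\log\cN(m)=O(\vartheta^{-m})$.

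Suppose that $f$ is a $C^\infty$ diffeomorphism. It has no periodic points, so its topological entropy is zero by Katok's theorem \cite{Ka}. By Yomdin's theorem \cite{Yo}, the entropy of a $C^\infty$ map bounds the exponential growth rate of the length of any smooth arc. Thus the image under $f^m$ of the square grid of mesh $1/4$ has length $e^{o(m)}$. By Sard's theorem and the coarea formula, there are four equally spaced vertical circles which avoid the vertices of this image and meet it transversally in $e^{o(m)}$ points. They cut the images of the sixteen squares into $e^{o(m)}$ closed discs. Pulling these back by $f^m$, lifting and thickening slightly, we obtain $m$-cells. So $\log\cN(m)=o(m)$.

For large $q$ we can therefore choose $m(q)\le\sqrt q$ with $\cN(m(q))\le\sqrt q$, such that
\[
m(q)\ge c\log\log q,\qquad m(q)\ge c\log q,\qquad m(q)/\log q\to\infty
\]
in the H\"older, Lipschitz and smooth cases, respectively. Let $q$ be the largest denominator with $q^{A+1}\le n$. Then \eqref{eq:main} gives $\osc\phi_n=O(n/m(q))$. If $\alpha$ is Diophantine, then $\log q\ge c\log n$ for all large $n$. For arbitrary $\alpha$ this holds at the times $n=q^{A+1}$. The Corollary follows.

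Now let $h\circ f=h+\alpha_0$, and lift $h$ to $H\colon\R^2\to\R$. Then $H\circ F=H+\alpha_0+l$ for some $l\in\Z$, so $H$ is unbounded and $h$ is not null-homotopic. After a linear change of coordinates on $\T^2$, the function $H-d\pr_2$ is bounded for some integer $d\ge1$. Thus $e(n)$ is bounded for $\alpha=(\alpha_0+l)/d$, which is Diophantine whenever $\alpha_0$ is. Theorem I follows from the Corollary.\qed

\section{Optimality of the rate}\label{sec:ex}

In this section $\alpha$ is Diophantine, $(x,y)$ are coordinates on $\T^2$, and $Q_k=10^k$ for $k\ge0$. A function $a\in C^\infty(\R/\Z)$ is \emph{slowly recurrent} if there are $\psi_k\ge0$ with $\sum\psi_k/Q_k<\infty$ and
\begin{equation}\label{eq:slow}
\max\{|a(y)|,|a(y+j\alpha)|\}\ge e^{-\psi_k}\qquad\text{for all $y$ and }0<|j|\le Q_k.
\end{equation}
Write $\nu_n(y)=\#\{0\le j<n:a(y+j\alpha)<0\}$. Theorem II rests on two lemmas.

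\begin{lemma}\label{lem:real}
If $a$ is slowly recurrent, there are a $C^\infty$ diffeomorphism $f(x,y)=(g_y(x),y+\alpha)$ homotopic to the identity, a lift, and a constant $C$ such that
\[
|\phi_n(x,y)+\nu_n(y)|\le CL^2
\]
whenever $L\ge1$ and $|a(y+j\alpha)|\ge e^{-L}$ for $0\le j<n$.
\end{lemma}

\begin{lemma}\label{lem:target}
For every positive sequence $\xi_n\to0$ there is a slowly recurrent $a$ with the following property. For infinitely many $n$ there are $y,y'$ such that
\[
\nu_n(y')-\nu_n(y)\ge\xi_nn/\log n
\]
and $|a|\ge\exp(-n^{1/4})$ at all the points $y+j\alpha$, $y'+j\alpha$ with $0\le j<n$.
\end{lemma}

\begin{proof}[Proof of Theorem II]
Choose $\xi_n\to0$ with $\xi_n\ge1/\log n$ and $u_n=o(\xi_nn/\log n)$. The lemmas give $f$ such that, for infinitely many $n$,
\[
2\dev_f(n)\ge\osc\phi_n\ge\xi_nn/\log n-O(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:real}}

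Multiplying $a$ by a positive constant, we may assume that $|a|,|a'|\le1$. Define $\theta_k$ by $\log(1/\theta_k)=\sum_{i\le k}(\psi_{i+2}+\sqrt{Q_i})$. Then
\[
2\theta_k<e^{-\psi_{k+2}},\qquad2\theta_{k+1}\le\theta_k\le e^{-\sqrt{Q_k}},\qquad\sum_k\frac{\log(1/\theta_k)}{Q_k}<\infty.
\]

\emph{Step 1: good intervals.} Given $y$, write $a_i=a(y+i\alpha)$ for each \emph{site} $i\in\Z$, and define the radii
\[
R_i=\sup\{Q_k:|a_i|\le\theta_k\},\qquad R_i^*=\sup\{Q_k:|a_i|\le2\theta_k\},
\]
with $\sup\emptyset=0$. By \eqref{eq:slow},
\begin{equation}\label{eq:sep}
|i-j|>100\min\{R_i^*,R_j^*\}\qquad(i\ne j).
\end{equation}
The \emph{block} of $i$ is $[i-R_i,i+R_i]$. A finite interval of integers, possibly empty, is \emph{good} if it contains the blocks of all its sites. In a good interval $I$ there are at most $|I|/Q_k$ sites of radius $Q_k$, and they satisfy $|a_i|>\theta_{k+1}$. Sites of radius zero satisfy $|a_i|>\theta_0$. So
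\begin{equation}\label{eq:prod}
\prod_{i\in I}|a_i|\ge e^{-C|I|},
\end{equation}
where $C$ depends only on $(\theta_k)$.

We will use the following \emph{cutting property}. Given $c\in\Z$ and any set of sites with radii less than $Q_k$, there is an integer $b\in[c,c+Q_k)$ such that none of their blocks contains both $b$ and $b+1$. Indeed, by \eqref{eq:sep} at most one block of radius $Q_{k-1}$ meets $[c,c+Q_k]$. One of the ten subintervals of length $Q_{k-1}$ avoids it, and we continue by induction. The same property holds for the radii $R^*_i$.

A \emph{wing} of a site $j$ is a good interval of the form $(j,b]$ or $[b,j)$ on which $|a_i|\ge|a_j|$. By \eqref{eq:sep}, any site $i\neq j$ with $|a_i|\ge|a_j|$ satisfies $100R_i<|i-j|$. In particular, removing from a good interval a site $j$ where $|a_j|$ is minimal leaves two wings of $j$.

\emph{Step 2: estimates for wings.} Fix a small $\eps>0$, depending only on $(\theta_k)$. For a potential $V\colon\R/\Z\to[-2,2]$, let $J_I$ be the tridiagonal matrix on $I$ with diagonal entries $V(y+i\alpha)$ and adjacent entries $\eps$. Call a good interval $I$ \emph{regular} if
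\begin{itemize}
\item[(a)] $|\det J_I|\ge\prod_{i\in I}(|a_i|/2)$;
\item[(b)] the operator norm of $J_I^{-1}$ is at most $6\sum_{i\in I}|a_i|^{-1}$;
\item[(c)] $J_I$ has exactly $\#\{i\in I:a_i<0\}$ negative eigenvalues.
\end{itemize}
The empty interval is regular, with determinant one. By \eqref{eq:prod}, for regular $I$ both $|\det J_I|^{-1}$ and the norm of $J_I^{-1}$ are at most $e^{C_1|I|}$, with $C_1$ independent of $\eps$ and $V$.

For a regular right wing $I=(j,b]$, put $w_I=\eps J_I^{-1}\mathbf e_{j+1}$, extended by zero outside $I$, and put $w_\emptyset=0$. Here $(\mathbf e_i)$ is the standard basis. Left wings are treated symmetrically. We claim that if $I\subset I'$ are wings of $j$ on the same side, and all good subintervals of $I'$ are regular, then in Euclidean norm
\begin{equation}\label{eq:wing}
|w_{I'}-w_I|\le\eps^{(|I|+1)/2}.
\end{equation}
For $I\ne I'$, the vector $J_{I'}(w_{I'}-w_I)$ is supported at $b+1$. By Cramer's rule its norm is $\eps^{|I|+1}/|\det J_I|$. Hence
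\[
|w_{I'}-w_I|\le(\eps e^{40C_1})^{|I|+1}\qquad\text{if }|I'|\le20(|I|+1).
\]
If $I'$ is longer, take the least $Q_l>|I|$. The sites in $(j,j+2Q_l]$ have radii less than $Q_l$, so the cutting property gives an intermediate wing of length in $[Q_l,2Q_l)$. Repeating this and summing a geometric series proves \eqref{eq:wing} for small $\eps$.

For a pair of regular wings $I^-,I^+$ of $j$, put
\[
s(I^-,I^+)=\eps\big(w_{I^-}(j-1)+w_{I^+}(j+1)\big),\qquad d=V(y+j\alpha)-s(I^-,I^+).
\]
Then $d$ is the Schur complement of $J_{I^-}\oplus J_{I^+}$ in $J_I$, where $I=I^-\cup\{j\}\cup I^+$. So $\det J_I=d\det J_{I^-}\det J_{I^+}$, the matrix $J_I$ is congruent to $J_{I^-}\oplus(d)\oplus J_{I^+}$, and for $d\neq0$
\[
J_I^{-1}=(J_{I^-}^{-1}\oplus0\oplus J_{I^+}^{-1})+d^{-1}ww^{\top},\qquad w=(-w_{I^-},1,-w_{I^+}).
\]
Suppose that $I$ is good and all its proper good subintervals are regular. Then $|w|^2\le3$ by \eqref{eq:wing}, and we conclude that
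\begin{equation}\label{eq:crit}
|d-a_j|\le|a_j|/2\quad\Longrightarrow\quad I\text{ is regular}.
\end{equation}

\emph{Step 3: the potential.} Put $V_{-1}=a$ and $Q_{-1}=0$. We construct smooth potentials $V_k$ such that, for every $k\ge0$ and every $y$,
\begin{itemize}
\item[$(A_k)$] all good intervals on which $|a_i|>2\theta_k$ are regular for $V_{k-1}$.
\end{itemize}
Statement $(A_0)$ follows by induction on the length. Split at a site where $|a_j|$ is minimal, note that $|d-a_j|\le2\eps^{3/2}\le\theta_0$, and apply \eqref{eq:crit}.

Assume $(A_k)$. Let $(y_\mu)$ be a maximal $\theta_k/2$-separated subset of $\{|a|\le\theta_k\}$. Choose smooth $\chi_\mu\ge0$ supported within $\theta_k$ of $y_\mu$, with $p$th derivatives $O_p(\theta_k^{-p})$, whose sum is at most one and equals one on $\{|a|\le\theta_k\}$.

For $y\in\operatorname{supp}\chi_\mu$ we have $|a_0|\le2\theta_k$, and therefore $|a_i|>2\theta_k$ for $0<|i|\le2Q_k$. For these sites, $R_i$ computed at $y$ is at most $R^*_i$ computed at $y_\mu$. Apply the cutting property to the latter radii. It gives intervals $I_\mu^\pm$, with lengths in $[Q_k,2Q_k)$, which are wings of $0$ for every $y\in\operatorname{supp}\chi_\mu$. They are regular by $(A_k)$. Computing $s$ with $V_{k-1}$, define
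\[
V_k=V_{k-1}+\sum_\mu\chi_\mu\big(a+s(I_\mu^-,I_\mu^+)-V_{k-1}\big).
\]

This does not change the potential where $|a|>2\theta_k$, in particular at the sites of any wing used so far. Where $|a|\le2\theta_k$, both $V_k-a$ and $V_{k-1}-a$ are convex combinations of numbers $s(I^-,I^+)$ for wings of length at least $Q_{k-1}$. For $k\ge1$ this holds because $2\theta_k\le\theta_{k-1}$; for $k=0$ we allow empty wings. By \eqref{eq:wing}, $|V_k|\le2$ and
\begin{equation}\label{eq:incr}
|V_k-V_{k-1}|\le\eps^{(Q_{k-1}+1)/2}.
\end{equation}

We prove $(A_{k+1})$ by induction on the length. Let $I$ be good with $|a_i|>2\theta_{k+1}$, and split it at a site $j$ where $|a_j|$ is minimal. By $(A_k)$ we may assume $|a_j|\le2\theta_k$. Both resulting wings have length at least $R_j\ge Q_{k-1}$. Comparing them by \eqref{eq:wing} with the wings that define $V_k(y+j\alpha)$, we get
\[
|d-a_j|\le\eps^{(Q_{k-1}+1)/2}\le\theta_{k+1}.
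\]
The last inequality holds for all $k$ when $\eps$ is small, because $\log(1/\theta_{k+1})=O(Q_{k-1}+1)$. Now \eqref{eq:crit} applies.

\emph{Step 4: smoothness.} Fix $p\ge1$. By (b), the inverse matrices in the definition of $V_k$ have norm at most $6Q_k/\theta_k=e^{o(Q_k)}$. Suppose that $|V_{k-1}^{(i)}|\le\Lambda^i$ for $1\le i\le p$, with $\Lambda\ge1$. Using $(J^{-1})'=-J^{-1}J'J^{-1}$, we see that $V_k$ satisfies the same bounds with $\Lambda$ replaced by $e^{o(Q_k)}\Lambda$. Since $Q_k$ grows geometrically, the $C^p$ norm of $V_k$ is $e^{o(Q_k)}$.

The increments \eqref{eq:incr} are exponentially small in $Q_k$. The interpolation inequality $|u|_{C^p}\le C_p|u|_{C^0}^{1/2}|u|_{C^{2p}}^{1/2}$ shows that $V_k$ converges in $C^\infty$ to a function $V$. A good interval contains no zero of $a$, so all good intervals are regular for $V$.

\emph{Step 5: the diffeomorphism.} Identify $\R/\Z$ with the projective line by $z=\tan\pi x$, and set
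\[
g_y(z)=V(y)/\eps-1/z.
\]
Lift $z\mapsto-1/z$ to $x\mapsto x-1/2$, and lift translations in $z$ so that they fix the half-integers. This defines a smooth lift $F$ commuting with $\Z^2$. Away from $z=0,\infty$, one step lowers the integer nearest to $x$ by one if $z<0$, and preserves it if $z>0$.

Starting from $z=\infty$, the $j$th iterate is $\det J_{[0,j)}/(\eps\det J_{[0,j-1)})$. By Jacobi's sign rule, $-\phi_n$ on this orbit equals the number of negative eigenvalues of $J_{[0,n)}$, up to a bounded error. If some minor vanishes, the same follows by slightly perturbing the diagonal, since the eigenvalues are simple. Changing the initial $x$ changes $\phi_n$ by less than one.

Finally, if $|a_j|\ge e^{-L}$ on $[0,n)$, then all radii there are at most $L^2$. The cutting property gives a good subinterval omitting $O(L^2)$ sites. Deleting a site changes the number of negative eigenvalues by at most one, so (c) completes the proof.\qed

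\subsection{Proof of Lemma \ref{lem:target}}

We modify a function repeatedly near $0$. At each stage we have a smooth $a$ satisfying \eqref{eq:slow}, an integer $D\ge1$, an even integer $r$, and constants $A,c>0$ such that
\begin{equation}\label{eq:state}
a(y)=Ay^r\ \text{ near }0,\qquad |a(y)|\ge c\|Dy\|^r\ \text{ for all }y.
\end{equation}
The second condition implies
\begin{equation}\label{eq:pair}
\max\{|a(y)|,|a(y+j\alpha)|\}\ge c\big(\|Dj\alpha\|/2\big)^r.
\end{equation}
We start with $D=1$, $r=2$, and a function equal to $y^2$ near $0$ and positive elsewhere. By \eqref{eq:pair}, we can take $\psi_k=O(k+1)$.

\emph{The modification.} Choose a small $\sigma>0$ and then a large denominator $q$. Put $\ell=1/(8Dq)$, and let $E$ be the least denominator with $E\ge e^{\sigma q}$. Then $\log E\le2\gamma\sigma q$ for large $q$. We use three smooth functions, the first two independent of $q$:
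\begin{itemize}
\item $g$ is positive away from $0$, equals $s^{r+2}$ near $0$, and equals $s^r$ for $|s|\ge1$;
\item $\chi$ takes values in $[0,1]$, is supported in $(0,1)$, and equals one on $[1/5,4/5]$;
\item $b$ equals $\cos(2\pi Ey)$ on an interval $U\subset[\ell/4,3\ell/4]$ of length at least $\ell/5$ with endpoints in $E^{-1}\Z$, is at least $1/2$ outside $U$, and has $p$th derivatives $O_p(E^p)$.
\end{itemize}
Let $a^+=a$ outside $[-\ell,\ell]$, and on this interval put
\[
a^+(y)=A\ell^rg(y/\ell)\big(1-\chi(y/\ell)+E^{-r}\chi(y/\ell)b(y)\big).
\]
Then $a^+$ is smooth and $|a^+-a|_{C^{r-1}}=O(\ell)$. Put $D^+=4DE$. The new zeros are simple and lie in $(4E)^{-1}\Z$. For large $q$, the formula and \eqref{eq:state} give
\begin{equation}\label{eq:new}
|a^+(y)|\ge E^{-C_r}\|D^+y\|^{r+2},
\end{equation}
where $C_r$ depends only on $r$. Thus $a^+$ satisfies \eqref{eq:state} with $D^+$ and $r+2$.

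\emph{Slow recurrence.} We claim that $a^+$ satisfies \eqref{eq:slow} with numbers $\psi^+_k\ge\psi_k$ for which $\sum(\psi_k^+-\psi_k)/Q_k$ is as small as we wish.

Suppose first that $Q_k\ge q/D$. By \eqref{eq:new} and the corresponding form of \eqref{eq:pair}, we can take $\psi^+_k=\psi_k+C(\sigma q+k)$, with $C$ depending only on $r$ and $\alpha$. These terms contribute $O(CD\sigma)+o(1)$ as $q\to\infty$.

If $Q_k<q/D$, we need only consider pairs $y,y+j\alpha$ with $|y|\le\ell$ and $0<|j|\le Q_k$. Here $\|Dj\alpha\|>1/(2q)=4D\ell$, so
\[
\|D(y+j\alpha)\|\ge\|Dj\alpha\|/2>D\ell.
\]
Hence $a^+=a$ at $y+j\alpha$, and its absolute value there is at least $e^{-C'(k+1)}$, with $C'$ independent of $q$. Fix $k_0$ so that $\sum_{k>k_0}C'(k+1)/Q_k$ is small. For $k\le k_0$, \eqref{eq:slow} and $a(0)=0$ give $|a(j\alpha)|\ge e^{-\psi_k}$, so by continuity we can take $\psi_k^+=\psi_k+o(1)$. This proves the claim.

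\emph{The two orbits.} Let $n=\lfloor E/10\rfloor$, and consider the points $j\alpha$ and $j\alpha+1/(2E)$ for $1\le j\le n$. At both points $\|D^+y\|=\|D^+j\alpha\|$. By \eqref{eq:new}, $|a^+|$ is bounded below there by a fixed negative power of $E$, and so by $\exp(-n^{1/4})$ for large $q$.

The set $\{a^+<0\}$ is the disjoint union of $\{a<0\}$ and $U\cap\{b<0\}$. The first set has at most $D$ boundary points, and the points $j\alpha$ are more than $1/(2E)$ apart. So the numbers of visits of the two orbit segments to it differ by at most $D$.

Since $\|Ej\alpha\|<1/10$, the function $\cos(2\pi Ey)$ is positive along the first segment and negative along the second. Divide the second segment into pieces whose length is the least denominator exceeding $20/\ell$. This length is bounded by a power of $q$, so the segment visits $U$ at least $n\ell/20$ times when $q$ is large. As $\log n\ge\sigma q/2$, the numbers of negative values along the two segments differ by at least
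\[
\frac{n\ell}{20}-D\ge\frac n{200Dq}\ge\frac\sigma{400D}\cdot\frac n{\log n}.
\]
Since $\sigma$ and $D$ were fixed before $q$, this exceeds $\xi_nn/\log n$ for large $q$.

\emph{The limit.} At the $i$th stage $r=2i$. We make both the $C^{r-1}$ change in $a$ and the increase in $\sum\psi_k/Q_k$ smaller than $2^{-i}$. We also take $\ell$ so small that $[-\ell,\ell]$ misses the finitely many orbit points used at earlier stages, none of which is $0$. The functions converge in $C^\infty$, inequality \eqref{eq:slow} passes to the limit, and the values on all the chosen orbit segments are preserved.\qed

\begin{thebibliography}{KPS}

\bibitem[BCJ]{BCJ} F. B\'eguin, S. Crovisier and T. J\"ager, \emph{A dynamical decomposition of the torus into pseudo-circles}, Contemp. Math. \textbf{692} (2017).

\bibitem[Cr]{Cr} W. Craig, \emph{Pure point spectrum for discrete almost periodic Schr\"odinger operators}, Comm. Math. Phys. \textbf{88} (1983).

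\bibitem[CS]{CS} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983).

\bibitem[FM]{FM} J. Franks and M. Misiurewicz, \emph{Rotation sets of toral flows}, Proc. Amer. Math. Soc. \textbf{109} (1990).

\bibitem[H]{H} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem[JP]{JP} T. J\"ager and A. Passeggi, \emph{On torus homeomorphisms semiconjugate to irrational rotations}, Ergodic Theory Dynam. Systems \textbf{35} (2015).

\bibitem[Ka]{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980).

\bibitem[Ke]{Ke} B. von Ker\'ekj\'art\'o, \emph{Vorlesungen \"uber Topologie I}, Springer, 1923.

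\bibitem[Ko]{Ko} A. Kocsard, \emph{On the dynamics of minimal homeomorphisms of $\T^2$ which are not pseudo-rotations}, arXiv:1611.03784.

\bibitem[KPS]{KPS} A. Koropecki, A. Passeggi and M. Sambarino, \emph{The Franks--Misiurewicz conjecture for extensions of irrational rotations}, arXiv:1611.05498.

\bibitem[L]{L} X.-C. Liu, \emph{The rational case of the Franks--Misiurewicz conjecture}, arXiv:2612.30170.

\bibitem[MZ]{MZ} M. Misiurewicz and K. Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. \textbf{40} (1989).

\bibitem[PS]{PS} A. Passeggi and M. Sambarino, \emph{Deviations in the Franks--Misiurewicz conjecture}, arXiv:1803.03294.

\bibitem[Po]{Po} J. P\"oschel, \emph{Examples of discrete Schr\"odinger operators with pure point spectrum}, Comm. Math. Phys. \textbf{88} (1983).

\bibitem[U]{U} \emph{A uniform bound for normal deviations of torus homeomorphisms}, preprint, arXiv:2612.46271.

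\bibitem[WY]{WY} Y. Wang and J. You, \emph{Examples of discontinuity of Lyapunov exponent in smooth quasiperiodic cocycles}, Duke Math. J. \textbf{162} (2013).

\bibitem[Yo]{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987).

\bibitem[Yg]{Yg} L.-S. Young, \emph{Lyapunov exponents for some quasi-periodic cocycles}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\end{thebibliography}

\end{document}
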